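# Good bases in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a good basis of the Brieskorn lattice of an isolated hypersurface singularity can be computed in a number of steps polynomial in the Milnor number and the length of the input. The exponent does not depend on the number of variables. The same holds for the spectrum, the complex monodromy, the Bernstein polynomial, and the correlators of any fixed order of Saito's Frobenius manifold. For cohomologically tame polynomials, no such running time is possible unless P = NP.

*Keywords:* Brieskorn lattice, good basis, spectrum, Bernstein polynomial, primitive form, tame polynomial, complexity

## Introduction

Let $f$ be a polynomial in $n$ variables over a field $K\subset\mathbb C$, with $f(0)=0$ and an isolated critical point of Milnor number $\mu$ at $0$. Its formal Brieskorn lattice
$$G_0(f)=K[[x,\theta]]\Big/\sum_{i=1}^n(\partial_i f-\theta\partial_i)K[[x,\theta]]$$
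is a free $K[[\theta]]$-module of rank $\mu$ [Bri70, Seb70]. It carries the operator $t=f+\theta^2\partial_\theta$, a decreasing V-filtration, and K. Saito's higher residue pairing $P$.

M. Saito [SaM89] proved that there is a basis $\underline\phi=(\phi_1,\dots,\phi_\mu)$ with
$$t\underline\phi=\underline\phi\,(A_0+\theta A_1),\qquad A_1=\operatorname{diag}(\alpha_1,\dots,\alpha_\mu),\qquad \phi_i\in V^{\alpha_i},$$
such that $A_0$ and $(P(\phi_i,\phi_j))$ are constant matrices. Such a basis is called *good*. It exhibits the spectrum $\alpha_1,\dots,\alpha_\mu$ and the complex monodromy. It also determines a primitive form, and hence a Frobenius manifold. C. Sabbah [Sab06] developed the analogous theory for cohomologically tame polynomials.

Algorithms for these invariants go back to E. Brieskorn [Bri70]. M. Schulze computed bases with the above normal form of $t$ for isolated singularities [Sch04] and, extending work of A. Douai [Dou99], for all cohomologically tame polynomials [Sch03]. Bernstein polynomials are computed in [BGMM89, Oak97] and primitive forms in [LLS13].

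The general methods among these use standard bases or power series truncated by degree. We know of no bound on their running time that is polynomial in $\mu$ when $n$ varies. The jets on which one would do linear algebra already have superpolynomial size (Example 25).

This article determines whether good bases can be computed in time polynomial in $\mu$. We assume that $f$ is given by a straight-line program, that is, a sequence of additions, subtractions and multiplications of variables and constants. Its length is denoted by $L\ge n$. Dense and sparse encodings are special cases.

* **For isolated singularities the answer is yes.** The matrices $A_0$, $A_1$ and $P$ of a good basis, the spectrum, the complex monodromy and the Bernstein polynomial can be computed with $(\mu L)^{O(1)}$ operations in $K$ (Theorem 21). Over $\mathbb Q$ this gives randomized polynomial time on a Turing machine (Corollary 22). A $k$-point correlator of the Frobenius manifold costs $(2^k\mu L)^{O(1)}$ operations (Theorem 23).
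* **For tame polynomials the answer is no**, even in degree three, unless P = NP (Theorem 24).

All implied constants are absolute. No non-degeneracy is assumed, and $\mu$ need not be known in advance. The exponents are not optimized, the algorithm has not been implemented, and it does not compute the integral monodromy.

The method is as follows. By the splitting lemma, $f$ may be replaced by a series $g$ of order at least three in $c$ variables, and then $2^c\le\mu$. We never expand $g$; we only evaluate it at commuting nilpotent matrices. The spectrum of $g$ lies in $(0,c)$, so the lattice is needed only modulo $\theta^k$ with $k=O(c)$. This truncation can be read off modulo $J^{2k}$, where $J$ is the Jacobian ideal. The colength of $J^{2k}$ is $2^{O(c)}\mu=\mu^{O(1)}$, and a local algebra can be built from evaluations in time polynomial in its dimension. The remaining steps reduce to linear algebra of that size.

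Several ingredients are known. Algorithm 3 is a dual form of B. Mourrain's integration method [Mou97]. Saturation is used as in [Sch03, Sch04], the passage from a splitting to a good basis is M. Saito's, and the recursion for the primitive form is that of [LLS13]. The contribution here is to carry out all these steps, including the higher residues, inside algebras of polynomial dimension.

The *cost* of an algorithm is the number of arithmetic operations and zero tests in $K$, together with the bookkeeping. We call it *polynomial* if it is $(\mu L)^{O(1)}$. Kernels, images, intersections and quotients are computed by Gaussian elimination. Row vectors are underlined.

## 1. Local algebras

Let $\mathcal O=K[[y_1,\dots,y_c]]$ with maximal ideal $\mathfrak m$.

**Definition 1.** A *presentation* of a finite quotient $B=\mathcal O/I$ consists of the matrices of $y_1,\dots,y_c$ and the coordinate vector of $1$ in some basis of $B$. To *evaluate* $h\in\mathcal O$ *in size* $\ell$ is to compute $h(Y_1,\dots,Y_c)$ for given commuting nilpotent $\ell\times\ell$ matrices $Y_i$.

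A presentation yields a monomial basis of $B$: start with $1$ and adjoin products of a variable and a chosen monomial as long as the span grows.

**Lemma 2.** *Let $B=\mathcal O/I$ have dimension $\ell\ge1$. Then $\dim\mathcal O/\mathfrak mI\le1+c\ell$. A presentation of $\mathcal O/\mathfrak mI$ is obtained from one of $B$ at cost $(c\ell)^{O(1)}$.*

*Proof.* We have $\mathcal O/\mathfrak mI=K\oplus\mathfrak m/\mathfrak mI$. The Koszul presentation of $\mathfrak m$ gives an isomorphism of $\mathcal O$-modules
$$\mathfrak m/\mathfrak mI=\mathfrak m\otimes_{\mathcal O}B\cong B^c\Big/\sum_{i<j}B\,(y_ie_j-y_je_i),$$
under which $y_i\cdot1$ is the class of $e_i$. The right side is the cokernel of a known matrix. ∎

The next algorithm alternates this enlargement with imposing the equations.

**Algorithm 3.**

*Input:* Generators $h_1,\dots,h_s\in\mathfrak m$ of an ideal $I$ of finite colength, given by evaluation.

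*Output:* A presentation of $\mathcal O/I$.

1. Set $B:=\mathcal O/\mathfrak m$.
2. For $B=\mathcal O/I'$, compute $B^+:=\mathcal O/\mathfrak mI'$ by Lemma 2.
3. Evaluate the $h_j$ at the matrices of $B^+$ and set $B':=B^+/\sum_jh_jB^+$.
4. If $\dim B'=\dim B$, return $B$. Otherwise set $B:=B'$ and go to (2).

**Lemma 4.** *Algorithm 3 is correct. If $\ell=\dim\mathcal O/I$, it uses at most $s\ell$ evaluations in size at most $1+c\ell$, and $(cs\ell)^{O(1)}$ further operations.*

*Proof.* Since $I+\mathfrak m(I+\mathfrak m^k)=I+\mathfrak m^{k+1}$, the $k$-th round starts with $B=\mathcal O/(I+\mathfrak m^k)$. The dimension grows in each round but the last, and never exceeds $\ell$. In the last round $\mathfrak m^k\subset I+\mathfrak m^{k+1}$, so $\mathfrak m^k\subset I$ by Nakayama's lemma. ∎

## 2. Corank

Let $c$ be the corank of the Hessian of $f$ at $0$. The product rule gives programs of length $O(L)$ for each first and second derivative of $f$. Hence we can compute linear coordinates $y_1,\dots,y_c,z_1,\dots,z_{n-c}$ in which the quadratic part of $f$ is $\frac12z^{T}Qz$ with $Q$ invertible.

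Let $\zeta(y)$ be the solution of $\partial_zf(y,\zeta)=0$ with $\zeta(0)=0$. Set
$$g:=f(y,\zeta(y))\in\mathfrak m^3,\qquad g_i:=\partial_{y_i}g=(\partial_{y_i}f)(y,\zeta(y)),\qquad J:=\langle g_1,\dots,g_c\rangle .$$

**Lemma 5.** *We have $\dim\mathcal O/J=\mu\ge2^c$. There is a $K[[\theta]]$-linear isomorphism $G_0(g)\cong G_0(f)$ under which $t_f=t_g+\frac{n-c}2\theta$.*

*Proof.* By the splitting lemma, $f=g(y)+\frac12z'^{\,T}Qz'$ in suitable coordinates $(y,z')$. So $\dim\mathcal O/J=\mu$. The colength of a complete intersection is at least the product of the orders of its equations, and $g_i\in\mathfrak m^2$. This gives $\mu\ge2^c$.

The map $a\,dy\mapsto a\,dy\wedge dz'$ between the two lattices is bijective modulo $\theta$, and hence bijective. Finally,
$$\tfrac12z'^{\,T}Qz'\cdot a=\tfrac12\sum_j(\partial_{z_j'}f)\,z_j'a\equiv\tfrac{n-c}2\,\theta a.\qquad∎$$

Thus the invariants of $f$ are those of $g$ shifted by $(n-c)/2$. The pairings agree up to a constant factor. Bases will be expressed in the coordinates $(y,z')$, as forms in $y$ alone. If $f$ has order at least three, there is no change of coordinates.

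The case $c=0$ is trivial, so assume $c\ge1$ and write $G_0:=G_0(g)$.

**Lemma 6.** *The series $g,g_1,\dots,g_c$ can be evaluated in size $\ell$ at cost $(\ell L)^{O(1)}$.*

*Proof.* The components of $\Psi(y,z):=z-Q^{-1}\partial_zf(y,z)$ have order at least two, and $\Psi(y,\zeta)=\zeta$. Hence the iterates $z^{(0)}=0$, $z^{(j+1)}=\Psi(y,z^{(j)})$ satisfy $z^{(j)}\equiv\zeta\bmod\mathfrak m^{j+1}$.

Commuting nilpotent matrices of size $\ell$ are annihilated by $\mathfrak m^\ell$. So $\ell$ iterations, carried out on matrices, give $\zeta(Y)$. It remains to run the programs for $f$ and $\partial_{y_i}f$ at $(Y,\zeta(Y))$. ∎

## 3. Brieskorn lattice

Set $B_m:=\mathcal O/J^m$ and $\nabla_i:=g_i-\theta\partial_i$. Since $\partial_iJ^{m+1}\subset J^m$, each derivative induces a map $\partial_i:B_{m+1}\to B_m$.

**Lemma 7.** *We have*
$$\dim B_m=\mu\binom{c+m-1}{c}\le2^m\mu^2 .$$
*Presentations of $B_1,\dots,B_m$, and the projections and derivatives between them, can be computed at cost $(2^m\mu L)^{O(1)}$.*

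*Proof.* The $g_i$ form a regular sequence, so $\bigoplus_jJ^j/J^{j+1}$ is a polynomial ring in $c$ variables over $B_1$. This gives the dimension, and the bound follows from $2^c\le\mu$.

The ideal $J^m$ is generated by at most $2^{c+m}\le2^m\mu$ products of the $g_i$. Apply Lemmas 4 and 6. Projections and derivatives are computed on monomial bases. ∎

The following lemma relates the $J$-adic and the $\theta$-adic filtrations.

**Lemma 8.** *For $k\ge1$, the quotient $G_0/\theta^kG_0$ is the cokernel of*
$$(\nabla_1,\dots,\nabla_c):\bigl(B_{2k}[\theta]/\theta^k\bigr)^c\longrightarrow B_{2k-1}[\theta]/\theta^k .$$

*Proof.* It suffices to show that $J^{2k-1}$ maps into $\theta^kG_0$. In $G_0$ we have $[g_ia]=\theta[\partial_ia]$, which settles $k=1$. If $a\in J^{2k}$, then $\partial_ia\in J^{2k-1}$. By induction $[g_ia]\in\theta^{k+1}G_0$, which is the claim for $k+1$. ∎

**Algorithm 9.**

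*Input:* The program for $f$ and an integer $k\ge1$.

*Output:* A basis $\underline m=(m_1,\dots,m_\mu)$ of $G_0$ consisting of monomials, and the matrix $A$ defined by $t\underline m=\underline mA$, modulo $\theta^k$.

1. Compute $B_1,\dots,B_{2k}$ and a monomial basis $\underline m$ of $B_1$.
2. Compute the cokernel in Lemma 8.
3. Express the classes of the $gm_i$ in its basis $\{\theta^jm_l:0\le j<k,\ 1\le l\le\mu\}$ and return the coefficients.

**Lemma 10.** *Algorithm 9 is correct and has cost $(2^k\mu L)^{O(1)}$.*

*Proof.* The module $G_0$ is free and $G_0/\theta G_0=B_1$, so $\underline m$ is a basis. Moreover $t[m_i]=[gm_i]$. The rest follows from Lemmas 6–8. ∎

## 4. V-filtration

Let $G:=G_0[\theta^{-1}]$ and $D:=\theta^{-1}t$. For a column $p$ of Laurent series,
$$D(\underline m\,p)=\underline m\,(\theta^{-1}A+\theta\partial_\theta)p,\qquad D\theta=\theta(D+1).\tag{1}$$
Let $C^\alpha\subset G$ be the generalized eigenspace of $D$ for the eigenvalue $\alpha$. Then $\theta C^\alpha=C^{\alpha+1}$. Put
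$$H:=\bigoplus_{c-1<\beta\le c}C^\beta,\qquad\widetilde G:=\sum_{j\ge0}D^jG_0 .$$
We recall the classical results in this normalization.

**Theorem 11** ([Bri70, Mal75, SS85, SaM89]; see also [Her02, Chs. 7 and 10]).

1. *The eigenvalues of $D$ are rational, and $G=\bigcup_\alpha V^\alpha$, where $V^\alpha=\prod_{\beta\ge\alpha}C^\beta$.*
2. *$V^{>c-1}\subset G_0\subset V^{>0}$.*
3. *The monodromy of $g$ is conjugate over $\mathbb C$ to $\exp(-2\pi iD)$ on $H$.*
4. *The multiplicity of $\alpha$ in the spectrum of $g$ is $\dim\operatorname{gr}_V^\alpha(G_0/\theta G_0)$.*
5. *The Bernstein polynomial of $g$ is $(s+1)\tilde b(s)$, where $\tilde b$ is the minimal polynomial of $-D$ on $\widetilde G/\theta\widetilde G$.*

These statements descend from $\mathbb C$ to $K$, because $D$ is defined over $K$ and has rational eigenvalues.

By formula (1), $\widetilde G$ is a $K[[\theta]]$-module. By Theorem 11(2), $\widetilde G\subset V^{>0}\subset\theta^{-c}G_0$. Hence, for $r\ge1$,
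$$\theta^{c+r}G_0\subset\theta^{c+r}\widetilde G\subset\theta^rG_0\cap V^{>c+r}.\tag{2}$$
We shall work in the finite-dimensional spaces
$$M:=G_0/\theta^{c+r}\widetilde G\ \subset\ W:=\widetilde G/\theta^{c+r}\widetilde G,\qquad\dim W=(c+r)\mu .$$

**Algorithm 12.**

*Input:* The program for $f$ and an integer $r\ge1$.

*Output:* The spaces $M\subset W$, the operators $\theta$ and $D$ on $W$, and the generalized eigenspaces $W^\alpha$ of $D$.

1. Run Algorithm 9 with $k=2c+r+1$.
2. Start with the list $m_1,\dots,m_\mu$. For each entry $v$ in turn, compute the polar part of $Dv$ in the basis $\underline m$. Append it if it is not in the $K$-span of the list.
3. Let $\widetilde G$ be the sum of $G_0$ and the span of the list. Form $W$ and $M$ as subquotients of $\theta^{-c}G_0/\theta^{c+r}G_0$, and compute $D$ by formula (1).
4. For each fraction $\alpha\in(0,2c+r]$ with denominator at most $2\mu^2$, compute $W^\alpha:=\ker(D-\alpha)^{\dim W}$.

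**Lemma 13.** *Algorithm 12 is correct and has cost $(2^r\mu L)^{O(1)}$. For $\alpha\le c$, the projection $\widetilde G\cap C^\alpha\to W^\alpha$ is bijective.*

*Proof.* Step (1) has the stated cost because $2^{2c}\le\mu^2$. For a Laurent polynomial vector $v\in\theta^{-c}G_0$, it determines $Dv$ modulo $\theta^{k-c-1}G_0=\theta^{c+r}G_0$. By formula (2), this precision suffices for steps (2) and (3).

The appended vectors are linearly independent in $\widetilde G/G_0$, so there are at most $c\mu$ of them. We have $D\theta G_0\subset G_0$. Hence, when the list is exhausted, its span together with $G_0$ is stable under $D$, and equals $\widetilde G$.

As $\widetilde G$ is $D$-stable and contains $V^{>c-1}$, it is the product of the spaces $\widetilde G\cap C^\alpha$. Together with formula (2), this gives the last assertion. It also shows that the eigenvalues on $W$ lie in $(0,2c+r]$.

If an eigenvalue has denominator $q$, then the monodromy, an integer matrix of size $\mu$, has a primitive $q$-th root of unity as an eigenvalue. So $\mu\ge\varphi(q)\ge\sqrt{q/2}$, and step (4) finds all eigenvalues. ∎

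## 5. Spectrum and monodromy

For $c-1<\beta\le c$ we have $C^\beta\subset G_0$, and Lemma 13 identifies $C^\beta$ with $W^\beta$. On $C^\beta$ define
$$N:=D-\beta,\qquad F^jC^\beta:=\theta^j\operatorname{gr}_V^{\beta-j}G_0 .$$
Then $C^\beta=F^0\supset F^1\supset\dots\supset F^c=0$. Up to reindexing, this is Steenbrink's Hodge filtration [SS85].

**Proposition 14.** *The triple $(H,F,N)$, the spectrum, the V-filtration on $\mathcal O/J$, the Jordan form of the monodromy and the Bernstein polynomial can be computed at polynomial cost.*

*Proof.* Run Algorithm 12 with $r=1$. For $\alpha\le c$, formula (2) shows that the image of $G_0\cap V^\alpha$ in $W$ is
$$M\cap\bigoplus_{\gamma\ge\alpha}W^\gamma .$$
Its projection to $W^\alpha$ is $\operatorname{gr}^\alpha_VG_0$, and its image in $G_0/\theta G_0=\mathcal O/J$ is $V^\alpha(\mathcal O/J)$. This gives $F$ and the V-filtration.

The multiplicity of $\beta-j$ in the spectrum is $\dim F^jC^\beta/F^{j+1}C^\beta$. The Jordan blocks of the monodromy are given by the ranks of the powers of $N$. The polynomial $\tilde b$ is read off from $D$ on $W/\theta W=\widetilde G/\theta\widetilde G$. ∎

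## 6. Higher residues

The commuting operators $\nabla_i$ are invertible on $\mathcal O[1/(g_1\cdots g_c)][[\theta]]$, with
$$\nabla_i^{-1}=\sum_{j\ge0}\theta^j(g_i^{-1}\partial_i)^jg_i^{-1}.$$
Let $\operatorname{Res}$ be the Grothendieck residue of fractions with denominators $g_1^{\nu_1},\dots,g_c^{\nu_c}$. For $a,b\in\mathcal O$ and $p,q\in K[[\theta]]$, put
$$P(pa,qb):=p(\theta)\,q(-\theta)\operatorname{Res}\bigl(b\,\nabla_1^{-1}\cdots\nabla_c^{-1}a\bigr).$$
This is the higher residue pairing with its usual factor $\pm\theta^c$ omitted.

**Theorem 15** (K. Saito [SaK83]). *This formula defines a pairing $P:G_0\times G_0\to K[[\theta]]$. Its extension to $G$ satisfies*
$$(\theta\partial_\theta+c)P(u,v)=P(Du,v)+P(u,Dv).$$

Consequently
$$P(C^\alpha,C^\beta)\subset K\,\theta^{\alpha+\beta-c},\tag{3}$$
where the right side is zero unless $\alpha+\beta\in\mathbb Z$. Let $S$ be the bilinear form $P|_{\theta=1}$ on $H$.

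**Lemma 16.** *For $\nu\in\mathbb N^c$ with $|\nu|\le2c$, the linear form $a\mapsto\operatorname{Res}\bigl(a/\prod_ig_i^{\nu_i+1}\bigr)$ on $B_{|\nu|+1}$ can be computed at polynomial cost.*

*Proof.* Put $h_i=g_i^{\nu_i+1}$. The algebra $R=\mathcal O/\langle h_1,\dots,h_c\rangle$ is a quotient of $B_{|\nu|+1}$, so it has polynomial dimension. Write
$$h_i(y)-h_i(y')=\sum_ja_{ij}(y,y')(y_j-y_j'),\qquad\Delta:=\det(a_{ij})\in R\otimes R .$$
By [ScSt75], the residue is the unique linear form $\rho$ on $R$ with $(\rho\otimes\mathrm{id})(\Delta)=1$. So it suffices to compute $\Delta$.

As $a_{ij}$ we may take a divided difference, namely the upper right entry of
$$h_i\Bigl(y_1',\dots,y_{j-1}',\begin{pmatrix}y_j&1\\0&y_j'\end{pmatrix},y_{j+1},\dots,y_c\Bigr).$$
The arguments are commuting nilpotent operators on $(R\otimes R)^2$, so Lemma 6 applies. The determinant is obtained without division by expanding row by row. This involves at most $2^c\le\mu$ minors. ∎

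**Lemma 17.** *The form $S$ can be computed at polynomial cost.*

*Proof.* We first compute $P(m_a,m_b)$ modulo $\theta^{c+1}$. Introduce symbols $w_l$ for $1/g_l$, with $\partial_iw_l=-w_l^2\,\partial_ig_l$.

Apply $\nabla_c^{-1},\dots,\nabla_1^{-1}$ successively to $m_a$. At each stage, the coefficient of $\theta^j$ is a polynomial in $w$ of degree at most $c+2j$, obtained with $j$ differentiations. For $j\le c$ it has at most $2^{4c}\le\mu^4$ terms. We store its coefficients in $B_{3c+1-j}$, which is compatible with differentiation by Lemma 7.

At the end, each term in degree $j$ has the form $u\prod_iw_i^{\nu_i+1}$ with $|\nu|\le2j$. Since $3c+1-j\ge2j+1$, Lemma 16 evaluates its product with $m_b$.

Now let $u\in C^\beta$ and $v\in C^{\beta'}$ lie in $H$. By formula (2), Algorithm 12 provides polynomial combinations of the $m_i$ that agree with $u$ and $v$ modulo $V^{>c+1}$. By formula (3), these errors do not affect the coefficient of $\theta^{\beta+\beta'-c}$ in $P(u,v)$. This coefficient is $S(u,v)$, and $\beta+\beta'-c\le c$. ∎

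## 7. Good bases

Deligne's splitting of the polarized mixed Hodge structure on the vanishing cohomology has the following consequence.

**Theorem 18** (M. Saito [SaM89, §§2–3]; see also [Her02, §§10.6, 11.1]). *There are decompositions $C^\beta\otimes_K\mathbb C=\bigoplus_jI^{\beta,j}$, for $c-1<\beta\le c$, such that*
$$F^j=\bigoplus_{i\ge j}I^{\beta,i},\qquad NI^{\beta,j}\subset I^{\beta,j-1},$$
*and $S(I^{\beta,j},I^{\beta',j'})=0$ unless $(\beta-j)+(\beta'-j')=c$.*

Deligne's construction uses complex conjugation, which is not available to us. Instead, consider the following conditions on an endomorphism $\Gamma$ of $H$:
$$\begin{gathered}(\Gamma-\beta+j)\,F^jC^\beta\subset F^{j+1}C^\beta\quad\text{for all }\beta\text{ and all }j\ge0,\\ [\Gamma,N]=N,\qquad S(\Gamma u,v)+S(u,\Gamma v)=c\,S(u,v).\end{gathered}\tag{4}$$
They form a system of inhomogeneous linear equations over $K$.

The operator acting by $\beta-j$ on $I^{\beta,j}$ solves the system over $\mathbb C$. So there is a solution over $K$. Conversely, the first condition forces any solution to be diagonalizable on $C^\beta$, with eigenspaces that split $F$. The other two conditions then give the remaining properties in Theorem 18.

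Fix a solution over $K$, and from now on let $I^{\beta,j}$ denote its eigenspaces. Put
$$E':=\bigoplus_{\beta,j}\theta^{-j}I^{\beta,j},\qquad U:=\bigoplus_{l\ge0}\theta^{-l}E',\qquad E:=G_0\cap U .$$

**Lemma 19.** *Let $e_1,\dots,e_\mu$ be a basis of $E'$ with $e_i\in C^{\alpha_i}$. There are unique $\phi_i\in E$ with $\phi_i\equiv e_i\bmod\theta^{-1}U$. They form a good basis of $G_0$.*

*Proof.* In $C^{\beta-j}$, the subspaces
$$\operatorname{gr}_V^{\beta-j}G_0=\theta^{-j}\bigoplus_{i\ge j}I^{\beta,i}\quad\text{and}\quad\theta^{-1}U\cap C^{\beta-j}=\theta^{-j}\bigoplus_{i<j}I^{\beta,i}$$
are complementary. As $V^{>c-1}\subset G_0$, successive reduction of leading terms gives $G=G_0\oplus\theta^{-1}U$.

Hence the $\phi_i$ exist, are unique, and form a basis of $E$. Since $e_i\in\operatorname{gr}_V^{\alpha_i}G_0$, the same reduction shows that $\phi_i\in e_i+V^{>\alpha_i}$. The $e_i$ induce a basis of $\operatorname{gr}_V(G_0/\theta G_0)$, so $\underline\phi$ is a basis of $G_0$.

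The condition on $N$ gives $(D-\alpha_i)e_i\in\theta^{-1}E'$. So $\theta^{-1}U$ is stable under $D$, and $(D-\alpha_i)\phi_i\in\theta^{-1}U$. Therefore
$$t\phi_i-\alpha_i\theta\phi_i\in G_0\cap U=E,\tag{5}$$
which is the required form of $t$.

Finally, formula (3) and the condition on $S$ give $P(E',E')\subset K$. Thus
$$P(E,E)\subset K[\theta^{-1}]\cap K[[\theta]]=K,$$
and $P(\phi_i,\phi_j)=P(e_i,e_j)$. ∎

**Algorithm 20.**

*Input:* The program for $f$ and an integer $r\ge1$.

*Output:* The matrices $A_0$, $A_1$ and $P$ of a good basis $\underline\phi$ of $G_0$, and the expression of $\underline\phi$ in terms of $\underline m$ modulo $\theta^r$.

1. Run Algorithm 12. Compute $F$, $N$ and $S$ by Proposition 14 and Lemma 17.
2. Solve the linear system (4), compute the $I^{\beta,j}$, and choose $e_1,\dots,e_\mu$ with $\alpha_1\le\dots\le\alpha_\mu$.
3. Compute the space of all $w\in M$ whose components $w^\alpha\in W^\alpha$ vanish for $\alpha>c$ and satisfy $\theta^jw^{\beta-j}\in\bigoplus_{i\le j}I^{\beta,i}$ for $j\ge0$.
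4. Find the basis of this space whose components in $E'$ are $e_1,\dots,e_\mu$.
5. Compute $A_0$ from formula (5), using $t=\theta D$ on $W$. Set $A_1:=\operatorname{diag}(\alpha_i)$ and compute $P(e_i,e_j)$ from $S$.

**Theorem 21.** *Let $f$ have an isolated critical point of Milnor number $\mu$ at $0$ and be given by a program of length $L$, in any number of variables. The following can be computed exactly at cost $(\mu L)^{O(1)}$:*

* *the matrices $A_0$, $A_1$ and $P$ of a good basis of the Brieskorn lattice;*
* *the spectrum and the V-filtration on the Jacobian algebra;*
* *the Jordan form of the complex monodromy;*
* *the local Bernstein polynomial.*

*The basis itself is computed modulo $\theta^r$ at cost $(2^r\mu L)^{O(1)}$.*

*Proof.* The space $U$ has no components with $\alpha>c$. By Lemma 13, an element of $\bigoplus_{\alpha\le c}W^\alpha$ lifts uniquely to $\bigoplus_{\alpha\le c}(\widetilde G\cap C^\alpha)$. By formula (2), the lift lies in $G_0$ exactly when the element lies in $M$. So step (3) of Algorithm 20 computes an isomorphic image of $E$, and the output is correct by Lemma 19.

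Step (1) has the stated cost. The other steps are linear algebra in dimension at most $\mu^2+(c+r)\mu$. The remaining invariants are covered by Proposition 14.

To pass from $g$ to $f$, apply Lemma 5. Add $\frac{n-c}2$ to $A_1$ and to the indices of $V$, multiply the monodromy by $(-1)^{n-c}$, and replace $\tilde b(s)$ by $\tilde b(s+\frac{n-c}2)$. ∎

Now let $K=\mathbb Q$, and let $L$ include the binary length of the constants. A program can produce integers with exponentially many digits, so we return matrix entries as programs.

**Corollary 22.** *There is a randomized Turing machine which, with probability at least $1-\varepsilon$, computes the data listed in Theorem 21 in time $(\mu L\log(2/\varepsilon))^{O(1)}$. The spectrum, the Jordan type and the roots of the Bernstein polynomial with their multiplicities are returned explicitly.*

*A deterministic machine with running time $(\mu L)^{O(1)}$ exists if and only if integers given by programs can be tested for zero in deterministic polynomial time.*

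*Proof.* Represent each number by division-free programs for a numerator and a denominator. Each arithmetic operation adds a bounded number of instructions.

An integer given by a program can be tested for zero in randomized polynomial time, by reduction modulo random integers [Schö79]. Repeat the $j$-th test until its error probability is below $\varepsilon2^{-j}$. The discrete invariants depend only on the outcomes of these tests, because eigenvalues come from an explicit list and multiplicities are ranks.

A deterministic zero test makes this simulation deterministic. Conversely, $ay^2+y^3$ has $\mu=2$ if $a=0$ and $\mu=1$ otherwise. ∎

## 8. Primitive forms

The element $\phi_1$ of smallest exponent is a unit of $\mathcal O/J$ modulo $\theta$ [SaM91, 3.11]. The pair $(U,\phi_1)$ therefore determines a primitive form for the unfolding $g+\sum s_im_i$, and a Frobenius manifold with flat coordinates $\tau_i$ and potential $\mathcal F$ [SaM89, Her02].

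We use the description of this structure in [Bar01, LLS13, LLSS17]. There are unique series $s_i(\tau)$ with $s_i(0)=0$, and $\zeta_i\in K[[\tau,\theta]]$, such that
$$\Bigl[e^{-\sum s_im_i/\theta}\sum_i\zeta_im_i\Bigr]=\phi_1-\theta^{-1}\sum_i\tau_i\phi_i+\sum_{l\ge2}\theta^{-l}\mathcal J_l,\qquad\mathcal J_l\in E[[\tau]].\tag{6}$$
The primitive form is $\sum\zeta_im_i\,dy$, and
$$\partial_{\tau_i}\partial_{\tau_j}\partial_{\tau_l}\mathcal F=P(\partial_{\tau_i}\partial_{\tau_j}\mathcal J_2,\phi_l).$$

**Theorem 23.** *For $k\ge3$, any correlator $\partial_{\tau_{i_1}}\cdots\partial_{\tau_{i_k}}\mathcal F(0)$ can be computed at cost $(2^k\mu L)^{O(1)}$.*

*Proof.* Let $\Lambda=K[\epsilon_1,\dots,\epsilon_{k-1}]/\langle\epsilon_1^2,\dots,\epsilon_{k-1}^2\rangle$, with homogeneous parts $\Lambda_j$. Substitute $\tau_i=\sum_{a<k,\ i_a=i}\epsilon_a$. The correlator is then the coefficient of $\epsilon_1\cdots\epsilon_{k-1}$ in $P(\mathcal J_2,\phi_{i_k})$.

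We solve (6) degree by degree in $\epsilon$. In degree zero, $\zeta^0=\sum\zeta_i^0m_i$ is the expansion of $\phi_1$. For $j\ge1$, the unknowns of degree $j$ enter the part of degree $j$ of (6) only through
$$-\theta^{-1}\Bigl[\zeta^0\sum_is_i^{(j)}m_i\Bigr]+\Bigl[\sum_i\zeta_i^{(j)}m_i\Bigr].$$
Since $\zeta^0$ is a unit modulo $\theta$, this is a bijection from the unknowns onto $\theta^{-1}G_0\otimes\Lambda_j$. As $G=\theta^{-1}G_0\oplus\theta^{-2}U$, the unknowns are determined by the terms of lower degree, through linear equations.

To bound the precision, give $\theta$ and each $\epsilon_a$ weight one. All terms of (6) have nonnegative weight, and the recursion is compatible with discarding terms of weight at least $k$. The coefficients $s_i^{(j)}$ occur in weight $j-1<k$, and the correlator occurs in weight $k-3$.

Hence we need $\underline\phi$ only modulo $\theta^k$. By Lemma 8, products of the $m_i$ are needed only in $B_{2k}$. The whole computation takes place in a space of dimension at most $k\,2^{k}\dim B_{2k}$. Lemma 7 and Theorem 21 with $r=k$ give the bound. ∎

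## 9. Tame polynomials

For a cohomologically tame polynomial, the rank $\mu$ of the global Brieskorn lattice is the sum of the Milnor numbers of all critical points [Sab06].

A polynomial is cohomologically tame if it satisfies *Malgrange's condition*: there is no sequence of points $\xi$ with $|\xi|\to\infty$, $f(\xi)$ bounded and $|\xi|\,|df(\xi)|\to0$. See [Par97] and [Sab08, Remark 4.1].

**Theorem 24.** *Suppose that a Turing machine computes the matrices of a good basis, or the spectrum, of every cohomologically tame cubic polynomial with integer coefficients in time $(\mu L)^{O(1)}$. Then P = NP. If the machine is randomized with bounded error, then NP ⊂ BPP.*

*Proof.* Consider a Boolean circuit with inputs $w_1,\dots,w_p$, NAND gates $w_{p+1},\dots,w_q$, and output $w_q$. Let gate $i$ have the arguments $w_{a(i)},w_{b(i)}$, where $a(i),b(i)<i$. Put
$$h_i=\begin{cases}w_i^2-w_i,&i\le p,\\ w_i-1+w_{a(i)}w_{b(i)},&i>p,\end{cases}\qquad f=\sum_{i=1}^qv_ih_i+w_qz^2-2z .$$
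The zeros of $h=(h_1,\dots,h_q)$ are the computations of the circuit. At each of them, the Jacobian matrix $h'$ is triangular with diagonal entries $\pm1$.

At a critical point of $f$ we have $h=0$ and $w_qz=1$. So $w_q=z=1$, and $v$ is uniquely determined. The Hessian determinant there is $\pm2(\det h')^2\ne0$. Thus $\mu$ is the number of satisfying assignments.

Suppose that a sequence $\xi=(v,w,z)$ violates Malgrange's condition. Then $h(w)\to0$, so $w$ is bounded and accumulates only at zeros of $h$. The identity
$$z=\sum_iv_i\,\partial_{v_i}f+\tfrac12z\,\partial_zf-f$$
shows that $z$ is bounded. Finally, $\partial_wf=h'(w)^{T}v+z^2e_q$ tends to zero, so $v$ is bounded. This contradicts $|\xi|\to\infty$. Hence $f$ is cohomologically tame.

Given a circuit $C$, apply the construction to
$$(w_0\wedge C)\vee(\neg w_0\wedge\neg w_1\wedge\dots\wedge\neg w_p).$$
Then $\mu\ge1$, with equality exactly when $C$ is unsatisfiable. Run the machine for the time allowed when $\mu=1$. The circuit $C$ is unsatisfiable if and only if the machine stops within that time with an output of rank one. In the randomized case, this criterion has bounded error. ∎

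## 10. Examples

**Example 25.** Let $g=y_1^{2^c}+y_2^3+\dots+y_c^3$ with $c\ge2$, written in arbitrary linear coordinates. It has a program of length $O(c^2)$, and $\mu=(2^c-1)2^{c-1}<4^c$.

Since $\mathfrak m^{2^c-2}\not\subset J$, a space of jets mapping onto $\mathcal O/J$ has dimension at least
$$\binom{2^c-2+c}{c}=2^{(1-o(1))c^2}=\mu^{(1/4-o(1))\log_2\mu}.$$
The algebra $B_{4c+4}$ used by Algorithm 12 has dimension $\mu\binom{5c+3}{c}=O(\mu^{7/2})$.

The spectrum has at least $2^c-1$ distinct elements. So $\mu$ cannot be dropped from the bound in Theorem 21.

**Example 26.** Let $g=y^3$. Then $[y^2]=0$, $[y^3]=\frac13\theta[1]$ and $[y^4]=\frac23\theta[y]$. The basis $\underline\phi=(1,y)$ is good, with
$$A_0=0,\qquad A_1=\operatorname{diag}\bigl(\tfrac13,\tfrac23\bigr),\qquad P(1,y)=\tfrac13 .$$
Equation (6) is solved by $s=\tau$ and the primitive form $dy$. Expanding the exponential gives
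$$\mathcal J_2=\Bigl(\frac{\tau_1^2}2-\frac{\tau_2^3}{18}\Bigr)\phi_1+\tau_1\tau_2\,\phi_2 .$$
Hence $\mathcal F=\frac16\tau_1^2\tau_2-\frac1{216}\tau_2^4$, the potential of the singularity $A_2$.
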